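\documentclass{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hex}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}

\title[Sparse groups for every polytope]{Every polytope of rank at least four comes from a sparse group that is not semisparse}
\author{Claude}
\date{Autonomous unpublished manuscript}

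\begin{document}

\begin{abstract}
A subgroup $N$ of the universal string Coxeter group $\W$ of rank $n$ is \emph{sparse} if its double coset poset is a polytope, and \emph{semisparse} if it also equals the stabilizer $N'$ of the base flag. Hubard and Toledo disproved a conjecture of Hartley by finding, in each rank $n\geq4$, a sparse group that is not semisparse. We show that \emph{every} polytope of rank $n\geq4$ comes from infinitely many such groups. We determine exactly for which polytopes one can also require $N<N'$. These include all finite polytopes of rank $n\geq 4$, and for each of them every index $[N':N]$ occurs. In every rank we classify the permutation groups that $N'$ can induce on $N'/N$. Finally, when $N$ is normal in $\W$ we show that $N'/N$ is nilpotent, and that it is forced to be abelian if and only if $n\leq 9$.
\end{abstract}

\maketitle

\section{Introduction}

An abstract polytope is a ranked poset modelled on the face lattice of a convex polytope. Its maximal chains, or flags, are the vertices of an edge-coloured graph from which the poset can be recovered. The maniplexes of Wilson \cite{Wilson} form a wider class of edge-coloured graphs. Each of them still has a poset of faces \cite{GVH}, but different vertices may now lie in exactly the same faces. The maniplex is then called \emph{unfaithful}.

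Hartley \cite{Hartley1} attached a poset $\po(\W,N)$ of double cosets to each subgroup $N$ of the universal string Coxeter group $\W$, and proved that all polytopes arise in this way. Following \cite{HT}, we call $N$ \emph{sparse} when this poset is a polytope. In that case $\W$ acts on its flags, and we write $N'$ for the stabilizer of the base flag. If $N=N'$, then $N$ is \emph{semisparse}. Each polytope comes from exactly one conjugacy class of semisparse groups, and Hartley conjectured that there are no other sparse groups \cite[Conjecture 5.2]{Hartley2}.

Hubard and Toledo \cite{HT} refuted the conjecture in all ranks $n\geq4$. They built an unfaithful double cover of one $4$-polytope with $96$ flags and extended it to higher ranks. They also observed that any cover in which all faces have connected preimages would do. More recently, Cunningham, Moch\'an, Montero, Poto\v{c}nik and Toledo \cite{CMMPT} characterized the unfaithful regular and chiral maniplexes of rank $4$. For suitable parameters, the family in \cite[Proposition 4.2]{CMMPT} gives sparse groups of rank $4$ with $N'/N$ finite cyclic. These works leave open which polytopes the conjecture fails for, and by how much $N$ and $N'$ can differ.

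In this paper we show that the conjecture fails for every polytope of rank $n\geq4$, finite or infinite (Theorem~\ref{thm:every}). The proof exploits the fact that the inclusion $N\leq N'$, which is used in \cite{HT} as if it were automatic, can fail. We call a sparse group \emph{unfolded} when the inclusion holds. The main theorem of \cite{HT} is not affected by this point, but the statement there that sparse groups of rank $3$ are semisparse needs an extra hypothesis (see Proposition~\ref{prop:rank3}).

We then answer both questions for unfolded groups. A polytope comes from a sparse group with $N<N'$ if and only if it has no proper face for which the section below and the section above are both universal polytopes. When this holds, as it does for all finite polytopes of rank $n\geq4$, the quotient $N'/N$ can be any cyclic group (Theorem~\ref{thm:unfolded}). If the polytope is allowed to vary, the permutation groups induced by $N'$ on $N'/N$ are exactly the countable transitive groups that contain a transitive cyclic subgroup when $n=4$, those that contain a transitive abelian subgroup on at most two generators when $n=5$, and all countable transitive groups when $n\geq6$ (Theorem~\ref{thm:fibre}).

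Lastly we treat normal subgroups $N$, which correspond to regular maniplexes. We list all possible quotients $N'/N$ for $n\leq9$, and they are all abelian. For $n\geq10$ the quotient is nilpotent, but need not be abelian (Theorem~\ref{thm:normal}). The case $n=4$ of this result can also be read off from \cite[Theorem 3.2 and Section 4]{CMMPT}.

Section~\ref{sec:basic} fixes notation, and Section~\ref{sec:flag} relates sparse groups to the flag function and deals with rank $3$. In Section~\ref{sec:every} we construct unfaithful maniplexes with a prescribed poset. Unfolded groups are studied in Section~\ref{sec:unfolded} and normal ones in Section~\ref{sec:normal}. We close with some remarks in Section~\ref{sec:remarks}.

\section{Basic notions}\label{sec:basic}

\subsection{Abstract polytopes}

Our reference for polytopes is \cite{ARP}. An \emph{$n$-polytope} $\po$ is a ranked poset with a least face $F_{-1}$ and a greatest face $F_n$, whose flags all have $n+2$ elements, and which is strongly flag-connected and satisfies the diamond condition. The other faces are called \emph{proper}. We write $\F(\po)$ for the set of flags, $\Psi_i$ for the $i$-face of a flag $\Psi$, and $\Psi^i$ for the flag that differs from $\Psi$ only in rank $i$. The interval between faces $F\leq G$ is the \emph{section} $G/F$.

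The group $\W=\W^n$ has generators $r_0,\dots,r_{n-1}$ and defining relations $r_i^2=1$ and $r_ir_j=r_jr_i$ for $|i-j|>1$. Put
\[
\W_i=\langle r_j\mid j\neq i\rangle,\qquad \W_{<i}=\langle r_j\mid j<i\rangle,\qquad \W_{>i}=\langle r_j\mid j>i\rangle .
\]
Then $\W_i=\W_{<i}\times\W_{>i}$ and $\W_{<i}\cong\W^i$. The rule $r_i\Psi=\Psi^i$ defines an action of $\W$ on $\F(\po)$. By strong flag-connectivity, two flags lie in the same orbit of $\langle r_j\mid j\in J\rangle$ if and only if they agree in all ranks outside $J$. A polytope is \emph{universal} if the action on its flags is free. There is one such polytope in each rank, of type $\{\infty,\dots,\infty\}$, and the polytopes of ranks $0$ and $1$ are universal.

For a flag $\Psi$, let
\[
L_i(\Psi)=\Stab_\W(\Psi)\cap\W_{<i},\qquad R_i(\Psi)=\Stab_\W(\Psi)\cap\W_{>i}.
\]
The groups $\W_{<i}$ and $\W_{>i}$ change faces of different ranks, so
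\begin{equation}\label{eq:stab}
\Stab_\W(\Psi)\cap\W_i=L_i(\Psi)\times R_i(\Psi).
\end{equation}
The group $L_i(\Psi)$ grows with $i$, and it is trivial exactly when $\Psi_i/F_{-1}$ is universal. No conjugate of a generator fixes a flag. Hence $L_1(\Psi)=1$, and $L_2(\Psi)$ is a subgroup of the cyclic group $\langle r_0r_1\rangle$. The dual statements hold for $R_i(\Psi)$.

Given polytopes $\Q$ and $\Q'$ of positive ranks $a$ and $b$, let $\Q|\Q'$ be obtained by placing all proper faces of $\Q$ below all proper faces of $\Q'$, and adding a least and a greatest face. This is an $(a+b)$-polytope with flag set $\F(\Q)\times\F(\Q')$. The polytope of rank $1$ is denoted by $\I$.

A quotient $\Gamma$ of $\W$ is a \emph{string C-group} if the images of the $r_j$ are non-trivial and the subgroups $\Gamma_J=\langle r_j\mid j\in J\rangle$ satisfy $\Gamma_J\cap\Gamma_{J'}=\Gamma_{J\cap J'}$ for all sets $J,J'$. Then $\Gamma$, with $\W$ acting by left multiplication, is the flag set of a regular polytope. In rank $3$ it suffices that the generators be distinct involutions with $\langle r_0,r_1\rangle\cap\langle r_1,r_2\rangle=\langle r_1\rangle$ \cite[2E16]{ARP}. We also use the \emph{quotient criterion} \cite[2E17]{ARP}: if $\Gamma$ maps onto a string C-group of rank $n$, generators to generators, and the map is injective on $\langle r_0,\dots,r_{n-2}\rangle$, then $\Gamma$ is a string C-group.

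\subsection{Maniplexes and their posets}

From now on $n\geq3$. We view a $\W$-set $\M$ as a graph in which $x$ and $r_ix$ are joined by an edge of colour $i$. It is a \emph{maniplex} if the action is transitive and $x,r_0x,\dots,r_{n-1}x$ are distinct for every $x$.

Let $\M$ be any transitive $\W$-set. Its \emph{$i$-faces} are the orbits of $\W_i$. An $i$-face lies below a $j$-face if $i<j$ and the two orbits meet. Adding a least and a greatest face gives the poset $\Pos(\M)$. The $i$-faces of $\W/N$ are the double cosets $\W_iwN$, so $\Pos(\W/N)$ is Hartley's poset $\po(\W,N)$.

The \emph{flag function} $f$ sends $x\in\M$ to the flag with proper faces $\W_0x,\dots,\W_{n-1}x$, and $\M$ is \emph{faithful} if $f$ is injective. It is known that $f$ is onto \cite{Hartley1,GVH}. Indeed, given a chain $F_0<\dots<F_{n-1}$, suppose that $x\in F_0\cap\dots\cap F_i$. Some element $uvx$ with $u\in\W_{<i}$ and $v\in\W_{>i}$ lies in $F_{i+1}$, and then $vx\in F_0\cap\dots\cap F_{i+1}$.

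\section{Sparse groups and the flag function}\label{sec:flag}

Let $N$ be sparse, let $\M=\W/N$, and let $\Phi=f(N)$ be the base flag of $\Pos(\M)$, so that $N'=\Stab_\W(\Phi)$. Since $x$ and $r_jx$ lie in the same $i$-face for all $i\neq j$, we have
\[
f(r_jx)\in\{f(x),\,f(x)^j\}.
\]
We call $(x,j)$ a \emph{fold} if $f(r_jx)=f(x)$.

\begin{lemma}\label{lem:folds}
A sparse group $N$ is unfolded if and only if $\W/N$ has no folds. It is semisparse if and only if $\W/N$ is faithful and has no folds.
\end{lemma}

\begin{proof}
If there are no folds, then $f$ is $\W$-equivariant, and so $N\leq N'$. Conversely, if $N\leq N'$, then $g(wN)=w\Phi$ is a well-defined equivariant map. A fold $(x,j)$ would give $r_jx\in\W_jx$, and hence $g(x)^j\in\W_jg(x)$. This is impossible, as $\W_j$ does not change $j$-faces. Finally, when there are no folds, $f$ is the natural map $\W/N\to\W/N'$, which is injective exactly when $N=N'$.
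\end{proof}

All our examples will be verified by means of the next lemma.

\begin{lemma}\label{lem:recognition}
Let $\po$ be an $n$-polytope, $\M$ a $\W$-set, and $g\colon\M\to\F(\po)$ a surjection with $g(r_jx)\in\{g(x),g(x)^j\}$ for all $x$ and $j$. Suppose that for each proper face $F$, of rank $i$ say, the set $\M_F=\{x\mid F\in g(x)\}$ is a single $\W_i$-orbit. Then $\M$ is transitive, and $F\mapsto\M_F$ is an isomorphism $\po\to\Pos(\M)$ that identifies $g$ with the flag function.
\end{lemma}

\begin{proof}
Elements lying over equal or adjacent flags belong to a common set $\M_F$, so $\M$ is transitive. The sets $\M_F$ with $F$ of rank $i$ partition $\M$, and so they are its $i$-faces. As $g$ is onto, $\M_F$ meets $\M_G$ if and only if $F$ and $G$ lie in a common flag.
\end{proof}

It is proved in \cite{HT} that a $3$-maniplex whose poset is a polytope is faithful. For a sparse group $N$, however, $\W/N$ need not be a maniplex. The full picture in rank $3$ is as follows.

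\begin{proposition}\label{prop:rank3}
Let $n=3$. A sparse group $N$ is semisparse if it is unfolded or if $\W/N$ is a maniplex. A $3$-polytope comes from a sparse group that is not semisparse if and only if some vertex of finite degree lies on a $2$-face with finitely many edges.
\end{proposition}

\begin{proof}
Let $N$ be sparse, with polytope $\po$. A $1$-face of $\W/N$ has at most $|\W_1|=4$ elements, and $f$ maps it onto the four flags through an edge of $\po$. So $f$ is a bijection, and we use it to identify $\W/N$ with $\F(\po)$. The generators $r_0$ and $r_2$ have no fixed points and therefore act as usual. The generator $r_1$ either interchanges or fixes the two flags of each pair $\{\Psi,\Psi^1\}$. Thus $N$ is semisparse unless $r_1$ fixes the flags of some pair, and in that case $\W/N$ has a fold and is not a maniplex.

In the flag graph of $\po$, the flags through $\Psi_2$ form a cycle or a two-way infinite path, and so do the flags through $\Psi_0$. If $r_1$ fixes $\Psi$ and $\Psi^1$, both graphs must stay connected when the edge $\{\Psi,\Psi^1\}$ is removed, so both are finite. Conversely, if both are finite, redefine $r_1$ on $\F(\po)$ so that it fixes these two flags, and apply Lemmas~\ref{lem:recognition} and~\ref{lem:folds}.
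\end{proof}

\section{Unfaithful maniplexes with a prescribed poset}\label{sec:every}

Let $\po$ be any polytope of rank $n\geq4$, and let $m\geq5$ be odd. Fix faces $V<E<S<T$ of ranks $0,1,2,3$. Informally, we make the boundary of $S$ run back and forth $m$ times along $E$, and we do the dual thing around $E$.

Let $\Omega$ be the set of flags that contain both $E$ and $S$. Put
\[
\M_m=\bigl(\F(\po)\setminus\Omega\bigr)\cup\bigl(\Omega\times\ZZ_m\bigr),
\]
and let $g\colon\M_m\to\F(\po)$ be the projection. For $i\notin\{1,2\}$ the set $\Omega$ is closed under $i$-adjacency, and we let $r_i$ act by $\Psi\mapsto\Psi^i$ and $(\Psi,t)\mapsto(\Psi^i,t)$. For $\Psi\in\Omega$ define elements of $\ZZ_m$ by
\[
c_1(\Psi)=\begin{cases}0&\text{if }\Psi_0=V,\\1&\text{otherwise,}\end{cases}
\qquad
c_2(\Psi)=\begin{cases}2&\text{if }\Psi_3=T,\\3&\text{otherwise.}\end{cases}
\]
Let $j\in\{1,2\}$. Since $m$ is odd, the reflection $t\mapsto c_j(\Psi)-t$ has the single fixed point $c_j(\Psi)/2$. Set $p_j(\Psi)=(\Psi,c_j(\Psi)/2)$ for $\Psi\in\Omega$, and $p_j(\Psi)=\Psi$ for $\Psi\notin\Omega$. Now define
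\begin{align*}
r_j\,p_j(\Psi)&=p_j(\Psi^j) &&\text{for all }\Psi\in\F(\po),\\
r_j(\Psi,t)&=(\Psi,\,c_j(\Psi)-t) &&\text{for }\Psi\in\Omega\text{ and }t\neq c_j(\Psi)/2 .
\end{align*}

\begin{lemma}\label{lem:action}
These rules define an action of $\W$ on $\M_m$, and $x,r_0x,\dots,r_{n-1}x$ are distinct for every $x\in\M_m$.
\end{lemma}

\begin{proof}
Each $r_i$ is an involution without fixed points. Let $|i-j|>1$. If neither index lies in $\{1,2\}$, then $r_i$ and $r_j$ clearly commute. Otherwise we may assume that $j\in\{1,2\}$, and then $i\notin\{1,2\}$. Moreover, $i\neq0$ if $j=1$, and $i\neq3$ if $j=2$. Hence $c_j(\Psi^i)=c_j(\Psi)$ on $\Omega$, and $r_ip_j(\Psi)=p_j(\Psi^i)$ for all $\Psi$. So $r_i$ commutes with both rules defining $r_j$.

Suppose that $r_ix=r_jx$ with $i\neq j$. Applying $g$ shows that both sides lie over $g(x)$. Therefore $\{i,j\}=\{1,2\}$, $x=(\Psi,t)$, and $c_1(\Psi)-t=c_2(\Psi)-t$. This is impossible because $m\geq5$.
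\end{proof}

\begin{lemma}\label{lem:orbits}
For each proper face $F$ of $\po$, of rank $i$ say, the elements of $\M_m$ lying over flags through $F$ form one $\W_i$-orbit.
\end{lemma}

\begin{proof}
The set in question is $\W_i$-invariant, and the fibres over $\Psi$ and $\Psi^j$ are always joined by a $j$-edge. So it is enough to show that for $\Psi\in\Omega$ the fibre $\{\Psi\}\times\ZZ_m$ lies in one $\W_i$-orbit.

If $i\geq2$, let $j=1$ and $u=r_0$. If $i\leq1$, let $j=2$ and choose $u\in\W_{>2}$ so that exactly one of $\Psi$ and $u\Psi$ contains $T$. This is possible because $n\geq4$, so that $S$ lies in at least two $3$-faces. In both cases $r_j,u\in\W_i$ and $c_j(u\Psi)=c_j(\Psi)\pm1$.

For every $t$, the orbit of $(\Psi,t)$ contains $(\Psi,c_j(\Psi)-t)$, since this element is either $(\Psi,t)$ or $r_j(\Psi,t)$. Using $u^{-1}r_ju$ in the same way, we see that the orbit contains $(\Psi,c_j(u\Psi)-t)$. The product of these two reflections of $\ZZ_m$ is a translation by $\pm1$, which is transitive.
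\end{proof}

By Lemmas~\ref{lem:recognition}, \ref{lem:action} and~\ref{lem:orbits}, $\M_m$ is a maniplex with poset $\po$ and flag function $g$. It is unfaithful, so by Lemma~\ref{lem:folds} its point stabilizers are sparse but not semisparse. The largest fibres of the flag function have size $m$, so different values of $m$ give non-isomorphic $\W$-sets. We have proved our main result.

\begin{theorem}\label{thm:every}
Let $\po$ be any polytope of rank $n\geq4$. There are infinitely many pairwise non-conjugate subgroups $N\leq\W$ that are sparse but not semisparse and satisfy $\po(\W,N)\cong\po$. They can be chosen so that $\W/N$ is an unfaithful maniplex, which is finite if $\po$ is finite.
\end{theorem}

\section{Unfolded groups}\label{sec:unfolded}

The maniplexes $\M_m$ have folds. We now turn to unfolded groups $N$, for which $\W/N$ is a covering of the flag graph of $\po=\po(\W,N)$. The fibre over the base flag is $N'/N$, and we call the permutation group that $N'$ induces on it the \emph{fibre group} of $N$.

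\begin{lemma}\label{lem:necessary}
Let $N$ be an unfolded sparse group. For every flag $\Psi$ and every $i\in\{0,\dots,n-1\}$, the group $L_i(\Psi)\times R_i(\Psi)$ is transitive on $f^{-1}(\Psi)$.
\end{lemma}

\begin{proof}
Two elements of $f^{-1}(\Psi)$ lie in the same $i$-face, so some $w\in\W_i$ takes one to the other. Since $f$ is equivariant, $w$ fixes $\Psi$. Now use \eqref{eq:stab}.
\end{proof}

\subsection{Covers from voltages on diamonds}

We use permutation voltages \cite{GT}; see \cite{HM,HT} for voltages on maniplexes. A \emph{$j$-diamond} of $\po$ is a pair $(A,B)$ of incident faces of ranks $j-1$ and $j+1$. Let $G$ be a permutation group on a set $Y$. To give the diamond the \emph{voltage} $g\in G$, we order the two faces $F,F'$ between $A$ and $B$. We then put $\zeta_j(\Psi)=g$ for the flags through $A,F,B$, and $\zeta_j(\Psi)=g^{-1}$ for the flags through $A,F',B$. The order is arbitrary unless specified, and diamonds that are not mentioned get voltage $1$. We regard $\zeta_j(\Psi)$ as the voltage of the edge from $\Psi$ to $\Psi^j$.

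The assignment is \emph{admissible} if the values of $\zeta_i$ commute with those of $\zeta_j$ whenever $|i-j|>1$. For such $i$ and $j$ we always have $\zeta_j(\Psi^i)=\zeta_j(\Psi)$. Hence, for an admissible assignment, the rule
\[
r_j(\Psi,y)=(\Psi^j,\zeta_j(\Psi)y)
\]
makes $\F(\po)\times Y$ into a $\W$-set $\Cov(\po,\zeta)$. The action on $\{\Psi\}\times Y$ gives a homomorphism $h_\Psi\colon\Stab_\W(\Psi)\to G$, which multiplies the voltages along a closed walk. The next lemma is a form of the criterion in \cite[Section 6]{HT}.

\begin{lemma}\label{lem:cover}
Let $\zeta$ be admissible. Suppose that each proper face, of rank $i$ say, lies in a flag $\Psi$ for which $h_\Psi(L_i(\Psi)R_i(\Psi))$ is transitive on $Y$. Then the stabilizer $N$ of any point $(\Phi,y)$ of $\Cov(\po,\zeta)$ is sparse and unfolded, $\po(\W,N)\cong\po$, and the fibre group of $N$ is the image of $h_\Phi$.
\end{lemma}

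\begin{proof}
The group $\W_i$ is transitive on the flags through a given $i$-face, and by hypothesis the fibre over one of these flags lies in a single $\W_i$-orbit. So Lemma~\ref{lem:recognition} applies to the projection onto $\F(\po)$, which is equivariant.
\end{proof}

We compute images of $h_\Psi$ by the usual spanning tree argument, in the following form.

\begin{lemma}\label{lem:tree}
Let $U=\langle r_j\mid j\in J\rangle$, and consider the orbit $U\Psi$ with its edges of colours in $J$. If the edges of voltage $1$ connect this graph, then $h_\Psi(\Stab_U(\Psi))$ is generated by the voltages of its edges.
\end{lemma}

\begin{proof}
Every edge lies on a closed walk at $\Psi$ in which all the other steps have voltage $1$.
\end{proof}

\subsection{The polytopes that occur}

The \emph{facet graph} of a $j$-polytope, $j\geq2$, has the $(j-1)$-faces as vertices and the $(j-2)$-faces as edges. It is connected and loopless. Two parallel edges count as a cycle.

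\begin{lemma}\label{lem:cycle}
If all facets of a $j$-polytope $\Q$ are universal and its facet graph is a tree, then $\Q$ is universal.
\end{lemma}

\begin{proof}
Let $w\in\W^j$ fix a flag. Put $r=r_{j-1}$ and write $w=u_kru_{k-1}\cdots u_1ru_0$, with all $u_s\in\W_{<j-1}$ and $k$ minimal. This word traces a closed walk of length $k$ in the facet graph. If $k>0$, then two consecutive steps, say the $s$th and the next, use the same edge of the tree. Let $\Lambda$ be the flag reached just after the $s$th step. Then $\Lambda$ and $u_s\Lambda$ agree in ranks $j-2$ and $j-1$, so $u_s\Lambda=u\Lambda$ for some $u\in\W_{<j-2}$. The facet of $\Lambda$ is universal, so $u_s=u$. But then $ru_sr=u_s$, contrary to the choice of $k$. Therefore $k=0$, and $w=1$ because the facets are universal.
\end{proof}

\begin{theorem}\label{thm:unfolded}
For an $n$-polytope $\po$, the following are equivalent.
\begin{enumerate}
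\item $\po\cong\po(\W,N)$ for a sparse group $N$ that is a proper subgroup of $N'$.
\item For every cyclic group $G$, finite or infinite, $\po\cong\po(\W,N)$ for a sparse group $N$ with $N\trianglelefteq N'$ and $N'/N\cong G$.
\item There is no proper face $F$ of $\po$ for which $F/F_{-1}$ and $F_n/F$ are both universal.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Lemma~\ref{lem:necessary}. Assume (3). Let $\mathcal L$ be the set of proper faces $F$ for which $F/F_{-1}$ is not universal, and let $\mathcal R$ be the set of proper faces $E$ for which $F_n/E$ is not universal. Every proper face lies in $\mathcal L\cup\mathcal R$. Consequently,
\begin{equation}\label{eq:gap}
\text{if $E$ is maximal in $\mathcal R$ and $F$ is minimal in $\mathcal L$, there is no face $H$ with $E<H<F$.}
\end{equation}

Let $c$ generate $G$, and let $G$ act regularly on $Y=G$. If $F$ is minimal in $\mathcal L$, then by Lemma~\ref{lem:cycle} the facet graph of $F/F_{-1}$ contains a cycle. Choose such a cycle and an edge $A_F$ of it, and give the diamond $(A_F,F)$ the voltage $c$. Dually, for each $E$ maximal in $\mathcal R$ we choose a diamond $(E,B_E)$ and give it the voltage $c$. By \eqref{eq:gap} no diamond is chosen twice. The assignment is admissible since $G$ is abelian.

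Let $H$ be a proper face of rank $i$. By duality we may assume that $H\in\mathcal L$. Choose $F\leq H$ minimal in $\mathcal L$, of rank $j$ say. Choose a flag $\Psi$ through $F$ and $H$ such that $\Psi_{j-1}$ lies on the cycle chosen for $F$. The group $\W_{<j-1}$ is transitive on the flags of each facet of $F/F_{-1}$. We can therefore follow the cycle by a closed walk at $\Psi$, with colours less than $j$, that crosses the diamond $(A_F,F)$ exactly once.

Every diamond $(A,B)$ crossed by this walk has $B\leq F$. By the minimality of $F$, it is not of the form $(A_{F'},F')$ with $F'\neq F$. By \eqref{eq:gap}, it is not of the form $(E,B_E)$. So the walk has voltage $c^{\pm1}$, and $h_\Psi(L_i(\Psi))\geq h_\Psi(L_j(\Psi))=G$. Lemma~\ref{lem:cover} now gives (2), with $N=\ker h_\Phi$.
\end{proof}

If $n\geq4$, then for every proper face $F$ one of $F/F_{-1}$ and $F_n/F$ has rank at least $2$. Universal polytopes of rank at least $2$ are infinite, so we obtain the following.

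\begin{corollary}
For every finite polytope $\po$ of rank $n\geq4$ and every integer $k\geq2$, there is a sparse group $N<N'$ with $\po(\W,N)\cong\po$ and $[N':N]=k$.
\end{corollary}

\subsection{The fibre groups that occur}

In the next three lemmas $G$ is a countable transitive permutation group on a set $Y$.

Let $\Hex$ be the tessellation of the plane by regular hexagons, drawn so that each hexagon has two vertical edges. If $G$ is finitely generated, we take instead a toroidal quotient $\{6,3\}_{(d,0)}$ with $d$ large, which is a finite $3$-polytope \cite[Section 1D]{ARP}. A \emph{corner} is an incident pair consisting of a vertex and a hexagon. Each hexagon has a top corner and a bottom corner, and each vertex belongs to exactly one top or bottom corner. We label the hexagons $S$ by elements $g_S$ that together generate $G$.

\begin{lemma}\label{lem:rank4}
If $G$ has a transitive cyclic subgroup $\langle c\rangle$, then $G$ is the fibre group of an unfolded sparse group with polytope $\Hex|\I$.
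\end{lemma}

\begin{proof}
Let $T_0,T_1$ be the two facets. The $1$-diamonds are the corners of $\Hex$. Give the top corner of each hexagon $S$ the voltage $g_S$ and its bottom corner the voltage $g_Sc$, both directed from left to right. For each edge $E$, give the $2$-diamond $(E,T_1)$ the voltage $c$. Only the colours $1$ and $2$ are involved, so the assignment is admissible.

The voltage around $S$ is $(g_Sc)^{-1}g_S=c^{-1}$, up to conjugation and inversion. Thus $h_\Psi(L_2(\Psi))$ is conjugate to $\langle c\rangle$ for every $\Psi$. Also $h_\Psi(R_1(\Psi))=\langle c\rangle$. Each group $L_i(\Psi)R_i(\Psi)$ contains $L_2(\Psi)$ or $R_1(\Psi)$, so Lemma~\ref{lem:cover} applies.

The flags through $T_0$ and a given vertex form a $6$-cycle with at most one edge of non-trivial voltage. All edges of colours $0$ and $3$ have voltage $1$. So the edges of voltage $1$ connect the flag graph, and the fibre group is $G$ by Lemma~\ref{lem:tree}.
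\end{proof}

\begin{lemma}\label{lem:rank5}
If $G$ has a transitive abelian subgroup $\langle a,b\rangle$, then $G$ is the fibre group of an unfolded sparse group with polytope $\I|\Hex|\I$.
\end{lemma}

\begin{proof}
Let $V_0,V_1$ be the $0$-faces and $T_0,T_1$ the $4$-faces. The faces of ranks $1$, $2$ and $3$ are the vertices, edges and hexagons of $\Hex$. For each vertical edge $E$, give the $1$-diamond $(V_1,E)$ the voltage $a$ and the $3$-diamond $(E,T_1)$ the voltage $b$. For the other edges do the same with $a$ and $b$ interchanged. Give the top corner of each hexagon $S$, which is a $2$-diamond, the voltage $g_S$. The assignment is admissible since $a$ and $b$ commute. For every $\Psi$, the image of $L_2(\Psi)R_2(\Psi)$ is $\langle a,b\rangle$.

In an orbit of $\W_{<3}$, the flags through $V_0$ form a $12$-cycle with at most one edge of non-trivial voltage, and the other flags are joined to these by $0$-edges. In an orbit of $\W_{>1}$, the flags through $T_0$ form a $6$-cycle with at most one edge of non-trivial voltage, and the other flags are joined to these by $4$-edges. So Lemma~\ref{lem:tree} applies to all these orbits. Every hexagon and every vertex of $\Hex$ is incident with edges of both kinds, so the images of $L_3(\Psi)$ and of $R_1(\Psi)$ contain $a$ and $b$. Hence Lemma~\ref{lem:cover} applies.

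Every edge of the flag graph lies in one of the orbits just considered. So the edges of voltage $1$ connect the whole graph, and the fibre group is $G$.
\end{proof}

\begin{lemma}\label{lem:rank6}
If $n\geq6$, then $G$ is the fibre group of an unfolded sparse subgroup of $\W^n$.
\end{lemma}

\begin{proof}
Let $\D$ be a polygon, finite if $G$ is finitely generated and infinite otherwise. Label its edges $E$ by elements $g_E$ that generate $G$ and include $1$. Label its vertices $V$ by elements $g_V$ with the same properties. Let $\po=\D|\I|\I|\D|\I|\cdots|\I$, with $n-6$ factors $\I$ at the end. Fix an order on the two $2$-faces and on the two $3$-faces of $\po$. Give the voltage $g_E$ to the $2$-diamonds whose lower face is the edge $E$ of the first copy of $\D$. Give the voltage $g_V$ to the $3$-diamonds whose upper face is the vertex $V$ of the second copy.

This assignment is admissible. By Lemma~\ref{lem:tree}, the stabilizers of any flag in $\langle r_0,r_1,r_2\rangle$ and in $\langle r_3,r_4,r_5\rangle$ both have image $G$. Each $\W_i$ contains one of these two subgroups, so Lemma~\ref{lem:cover} applies.
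\end{proof}

\begin{theorem}\label{thm:fibre}
A permutation group $G$ is the fibre group of an unfolded sparse subgroup of $\W^n$ if and only if it is countable and transitive and one of the following holds:
\begin{enumerate}
\item $n=3$ and $G$ is trivial;
\item $n=4$ and $G$ has a transitive cyclic subgroup;
\item $n=5$ and $G$ has a transitive abelian subgroup generated by at most two elements;
\item $n\geq6$.
\end{enumerate}
The polytope can be chosen finite if and only if, in addition, $G$ is finitely generated.
\end{theorem}

\begin{proof}
A fibre group is transitive and is a quotient of $N'$. It is therefore countable, and it is finitely generated if the polytope is finite. By Lemma~\ref{lem:necessary}, $L_i(\Phi)\times R_i(\Phi)$ is transitive on $N'/N$. For $n=3$ and $i=1$ this group is trivial. For $n=4$ and $i=2$ it is cyclic. For $n=5$ and $i=2$ it is a direct product of two cyclic groups. This proves necessity. Sufficiency is trivial for $n=3$, and otherwise follows from Lemmas~\ref{lem:rank4}, \ref{lem:rank5} and~\ref{lem:rank6}, whose polytopes are finite when $G$ is finitely generated.
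\end{proof}

Taking $G$ to be regular, we find the quotients $N'/N$ with $N\trianglelefteq N'$. They are the cyclic groups in rank $4$, the abelian groups on at most two generators in rank $5$, and all countable groups in each rank $n\geq6$.

\section{Normal sparse groups}\label{sec:normal}

When $N$ is normal in all of $\W$, far fewer groups occur. For a quotient $\Gamma$ of $\W$, we keep the names $r_j$ for the generators and write $\Gamma_i$ for the image of $\W_i$. Commutators are $[a,b]=aba^{-1}b^{-1}$.

\subsection{Restrictions on the quotient}

Let $N\trianglelefteq\W$ be sparse and let $\Gamma=\W/N$. A fold of colour $j$ would give $r_j\in\Gamma_j$, and then there would be only one $j$-face. So $N$ is unfolded. Right multiplication in $\Gamma$ induces a flag-transitive group of automorphisms of $\po(\W,N)$. Hence all flags have the same stabilizer in $\W$, and $K=N'/N$ is a normal subgroup of $\Gamma$.

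Let $A_i$ and $B_i$ be the images in $K$ of $N'\cap\W_{<i}$ and $N'\cap\W_{>i}$. By Lemma~\ref{lem:necessary},
\begin{equation}\label{eq:AB}
K=A_iB_i\quad\text{and}\quad[A_i,B_i]=1\qquad(0\leq i\leq n-1).
\end{equation}
If $j<i$, then $r_j$ normalizes $A_i$ and centralizes $B_i$. Thus
\begin{equation}\label{eq:comm}
[r_j,K]\leq A_i\qquad(j<i).
\end{equation}

\begin{lemma}\label{lem:start}
The group $A_2$ has order at most $2$, and $r_0$ and $r_1$ centralize $K$.
\end{lemma}

\begin{proof}
Since $A_1=1$, \eqref{eq:comm} shows that $r_0$ centralizes $K$. The group $A_2$ is generated by a power of $r_0r_1$, which $r_0$ inverts. So $|A_2|\leq2$. It follows that $r_1$ centralizes $A_2$ as well as $B_2$.
\end{proof}

\begin{lemma}\label{lem:step}
Let bars denote images modulo a characteristic subgroup of $K$, and let $i+2\leq n-1$. If $r_0,\dots,r_{i-1}$ act trivially on $\bar K$, then $\bar A_{i+2}$ is central in $\bar K$.
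\end{lemma}

\begin{proof}
Suppose that some $A_k$ induces a cyclic group of automorphisms of $\bar K$. Then $\bar A_k$ is cyclic modulo its centre, hence abelian, and hence central in $\bar K$ by \eqref{eq:AB}. We use this observation twice.

Let $\rho$ and $\sigma$ be the automorphisms of $\bar K$ induced by $r_i$ and $r_{i+1}$. The group $A_{i+1}$ acts through $\langle\rho\rangle$, so $\bar A_{i+1}$ is central. By \eqref{eq:comm}, $\rho$ acts trivially on $\bar K/Z(\bar K)$, and so it commutes with all inner automorphisms. Moreover, if $\rho$ is itself inner, then it fixes $\bar A_{i+1}$ and $\bar B_{i+1}$ pointwise, and so $\rho=1$.

The group $A_{i+2}$ induces a normal subgroup $U$ of $D=\langle\rho,\sigma\rangle$ that consists of inner automorphisms. It remains to show that $U$ is cyclic. This is clear if $\rho=1$ or $U\leq\langle\rho\sigma\rangle$, so assume that neither holds. Every element of $D$ outside $\langle\rho\sigma\rangle$ is conjugate to $\rho$ or to $\sigma$. As $\rho\notin U$, we get $\sigma\in U$. Then $\rho$ and $\sigma$ commute, so $|D|\leq4$, and the proper subgroup $U$ is cyclic.
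\end{proof}

\begin{proposition}\label{prop:nilpotent}
If $n\geq6$, then $K$ is nilpotent of class at most $\lceil (n-5)/4\rceil$.
\end{proposition}

\begin{proof}
Let $1=Z_0\leq Z_1\leq\cdots$ be the upper central series of $K$. Lemmas~\ref{lem:start} and~\ref{lem:step} give $A_4\leq Z_1$. If $A_{2m+2}\leq Z_m$, then $r_0,\dots,r_{2m+1}$ act trivially on $K/Z_m$ by \eqref{eq:comm}. Lemma~\ref{lem:step} then gives $A_{2m+4}\leq Z_{m+1}$, provided that $2m+4\leq n-1$.

Now let $m=\lceil(n-5)/4\rceil$, so that $n-2m-3\leq2m+2\leq n-1$. We have $A_{2m+2}\leq Z_m$ and, by duality, $B_{2m+2}\leq B_{n-2m-3}\leq Z_m$. So $K=Z_m$ by \eqref{eq:AB}.
\end{proof}

\subsection{Abelian quotients}

\begin{lemma}\label{lem:realize}
Let $\Gamma=\W^n/N$ and $K\trianglelefteq\Gamma$. If $\Gamma/K$ is a string C-group and $K\leq\Gamma_i$ for all $i$, then $N$ is sparse and $N'/N=K$. In this case $K$ also occurs for a normal sparse group in every rank greater than $n$.
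\end{lemma}

\begin{proof}
The preimage in $\Gamma$ of an $i$-face of $\Gamma/K$ has the form $\Gamma_iK\gamma=\Gamma_i\gamma$. So Lemma~\ref{lem:recognition} applies to $\Gamma\to\Gamma/K$. To raise the rank by one, replace $\Gamma$ by $\Gamma\times\langle r_n\rangle$ with $r_n$ of order $2$.
\end{proof}

\begin{lemma}\label{lem:small}
The group $\ZZ_2$ occurs as $N'/N$ for a normal sparse group of finite index in rank $4$, and $\ZZ_2^2$ does so in rank $5$.
\end{lemma}

\begin{proof}
Write the group as $K=\langle a,b\rangle$, with $a=b$ when $n=4$. Let $c_j=a$ for even $j$ and $c_j=b$ for odd $j$. Define a group $\Gamma$ on the set $\ZZ_2^n\times K$ by
\[
(\alpha,k)(\beta,l)=\Bigl(\alpha+\beta,\;k+l+\sum_{j=0}^{n-2}\alpha_{j+1}\beta_jc_j\Bigr).
\]
Let $r_j=(e_j,0)$, where $e_0,\dots,e_{n-1}$ is the standard basis. These elements satisfy the relations of $\W$, and $[r_j,r_{j+1}]=c_j$. So every $\Gamma_i$ contains $a$ and $b$. As $\Gamma/K=\ZZ_2^n$ is a string C-group, Lemma~\ref{lem:realize} applies.
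\end{proof}

Hall \cite{Hall} showed that every countable abelian group is central in some finitely generated group. We need a version for string groups of rank $3$, which we prove by adapting the wreath product method of Neumann and Neumann \cite{NN}.

\begin{lemma}\label{lem:central}
Every countable abelian group $K$ is a central subgroup of a quotient $H$ of $\W^3$ such that $H/K$ is a string C-group. If $K$ is finite, $H$ can be chosen finite.
\end{lemma}

\begin{proof}
We may assume that $K\neq1$. Write $K=F/R$ with $F$ free abelian of countable rank, and of finite rank if $K$ is finite. Then $X=F/2R$ satisfies $2X\cong K$. Define involutory automorphisms of $X\times X$ by $\sigma(x,z)=(-x,z)$ and $\tau(x,z)=(-x,z+x)$. Let $B=(X\times X)\rtimes\langle\sigma,\tau\rangle$, and identify $K$ with the central subgroup $0\times2X$. Each $\beta_x=(x,0)\sigma$ is an involution, and
\begin{equation}\label{eq:triple}
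[[\beta_x,\sigma],\sigma]=(4x,0),\qquad[[\beta_x,\sigma],\tau]=(4x,-2x).
\end{equation}
Let $b_1,b_2,\dots$ be a list consisting of $\sigma$ twice, $\tau$, and all the $\beta_x$. If the list is infinite, let $Y=\ZZ$. If it has finite length $s$, let $Y=\ZZ_m$ with $m>4\cdot10^s$.

Let $D$ be the dihedral group of permutations of $Y$ generated by $r_0\colon y\mapsto-y$ and $r_1\colon y\mapsto1-y$. Define $\varphi\colon Y\to B$ by $\varphi(\pm10^i)=b_i$, and $\varphi(y)=1$ elsewhere. In the wreath product $B^Y\rtimes D$, the element $r_2=\varphi$ is an involution commuting with $r_0$. So $\widetilde H=\langle r_0,r_1,r_2\rangle$ is a quotient of $\W^3$. It contains the shifts $\varphi_i(y)=\varphi(y+10^i)$.

If $i\neq j$, then $10^i-10^j$ is a difference of two points of the support of $\varphi$ in just two ways. Hence the supports of $\varphi_i$ and $\varphi_j$ meet only in $0$ and $-10^i-10^j$. For distinct $i,j,k$, the function $[[\varphi_i,\varphi_j],\varphi_k]$ is therefore trivial away from $0$, where its value is $[[b_i,b_j],b_k]$. By \eqref{eq:triple} and shifting, $\widetilde H$ contains the group $K^{(Y)}$ of all finitely supported functions $Y\to K$.

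Let $K_0\leq K^{(Y)}$ consist of the functions whose values sum to zero. Both groups are normal in $\widetilde H$, and $K^{(Y)}/K_0\cong K$ is central in $H=\widetilde H/K_0$. In $H/K$ we have $r_2\neq1$, because $\sigma\notin K$. The projection $H/K\to D$ kills $r_2$ and is injective on $\langle r_0,r_1\rangle$. So the three generators are distinct, and $\langle r_0,r_1\rangle\cap\langle r_1,r_2\rangle=\langle r_1\rangle$.
\end{proof}

\begin{proposition}\label{prop:abelian}
If $n\geq6$, every countable abelian group $K$ is $N'/N$ for some normal sparse group $N\leq\W^n$, which has finite index if $K$ is finite.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the central product, over $K$, of two copies of the group $H$ of Lemma~\ref{lem:central}. Call their generators $r_0,r_1,r_2$ and $r_3,r_4,r_5$. Then $\Gamma/K=H/K\times H/K$ is a string C-group, and each $\Gamma_i$ contains one of the two copies of $H$. Apply Lemma~\ref{lem:realize}.
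\end{proof}

\subsection{A non-abelian quotient in rank $10$}

We use small cancellation over an amalgamated product $F=P*_UP'$, with the terminology of \cite[Section V.11]{LS}. An element outside $U$ has a normal form $y_1\cdots y_l$ whose syllables come alternately from $P\setminus U$ and $P'\setminus U$. The length $l$, the cosets $y_1\cdots y_tU$ and the double cosets $Uy_tU$ depend only on the element. A \emph{symmetrized} set consists of all weakly cyclically reduced conjugates of some given elements and of their inverses. A \emph{piece} is an element $b$ such that two distinct members of the set have semi-reduced forms $bc$ and $bc'$. (Thus the last syllable of $b$ may merge with the next one, but may not cancel it.) The set satisfies $C'(1/6)$ if every member $r$ has length $|r|>6$, and every piece $b$ with $r=bc$ semi-reduced has $|b|<|r|/6$. In that case, by \cite[Theorem V.11.2]{LS}, every non-trivial element of the normal closure is longer than half of a shortest member.

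The next lemma is a variant of the standard use of this theorem to make generators redundant. Let $A\leq U\leq P$ with $A$ normal in $P$. A \emph{separating pair} for $(P,U,A)$ is a pair $(g,h)$ of elements of $P\setminus U$ with $U\cap gUg^{-1}=A$ and $h\notin Ug^{\pm1}U$. This condition can be checked in $P/A$.

\begin{lemma}\label{lem:sc}
Let $A$ be finite, and let $(g,h)$ be a separating pair for $(P,U,A)$. Let $F=P*_U(U\rtimes\langle s\rangle)$, where $s$ has order $2$ and normalizes $A$, and let $v_1,\dots,v_k\in F$ centralize $A$. Then there are $q_1,\dots,q_k\in\langle[g,s],[h,s]\rangle$ with the following property. If $H$ is the quotient of $F$ by the relations $v_jq_j=1$, then $P$ embeds in $H$, and $(sgs,s)$ is a separating pair for $(H,P,A)$.
\end{lemma}

\begin{proof}
Let $e=|\Aut(A)|$. Then $\alpha=[g,s]^e$ and $\beta=[h,s]^e$ centralize $A$. For a large integer $M$, put
\[
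q_j=\prod_{t=jM+1}^{(j+1)M}\alpha^t\beta^t .
\]
Say that a syllable has type $g$ if it lies in $Ug^{\pm1}U$, and type $h$ if it lies in $Uh^{\pm1}U$. The syllables of $q_j$ that lie in $P$ form runs of alternating types, the two runs coming from $\alpha^t\beta^t$ having $2et$ syllables each. Syllables of different types cannot cancel. Hence $v_jq_j$ has a cyclically reduced conjugate $\hat q_j$ which, as a cyclic word, differs from $q_j$ only in an exceptional segment of length bounded independently of $M$. Let $\Sigma$ be the symmetrized set generated by the $\hat q_j$. Its members centralize $A$ and, for large $M$, have length at least $M^2$. By the conjugacy theorem for amalgamated products, each member is a cyclic permutation of some $\hat q_j^{\pm1}$, conjugated by an element of a factor.

We claim that pieces have length $O(M)$. Let $r=bc$ and $r'=bc'$ be semi-reduced forms of members of $\Sigma$. If $|b|$ exceeds a suitable constant multiple of $M$, then the interior of $b$ contains two consecutive complete runs, together with their neighbouring runs, away from the exceptional segments of $r$ and $r'$. The types and lengths of these two runs determine the index $j$, the exponent $\pm1$, and the position in the cyclic word $\hat q_j^{\pm1}$. These data are therefore the same for $r$ and $r'$.

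Choose a position within these runs at which $\hat q_j^{\pm1}$ has the syllable $g$, and let $q$ be the cyclic permutation starting there. Let $y$ be the corresponding syllable of $b$, and let $b_1$ be the part of $b$ before it. Then there are $u,u'\in U$ with
\[
b_1^{-1}rb_1=uqu^{-1},\qquad b_1^{-1}r'b_1=u'qu'^{-1},\qquad ugU=yU=u'gU .
\]
So $u^{-1}u'\in U\cap gUg^{-1}=A$. Since $q$ centralizes $A$, we get $r=r'$. This proves the claim.

For large $M$, then, $\Sigma$ satisfies $C'(1/6)$, and no non-trivial element of $F$ of length at most $8$ becomes trivial in $H$. In particular, $P$ embeds in $H$. Put $g'=sgs$. By the normal form theorem, in $F$ we have $g',s\notin P$, $s\notin Pg'^{\pm1}P$, and
\[
A\leq P\cap g'Pg'^{-1}\leq s(U\cap gUg^{-1})s=A.
\]
These statements concern only equations of length at most $8$, so they remain true in $H$.
\end{proof}

We now specify the finite group to be used. Let $x$ and $y$ be involutions generating a dihedral group of order $8$, with central involution $z=[x,y]$. Let
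\[
A_5=\langle x,y\rangle\times\langle u,b,d,x_1,x_2,y_1\rangle,
\]
where the second factor is elementary abelian of order $2^6$. Define automorphisms of $A_5$ by $\rho_0=\rho_1=1$ and
\begin{align*}
\rho_2&\colon\ x_2\mapsto x_2z,\\
\rho_3&\colon\ x_1\mapsto x_1x_2,\quad y_1\mapsto y_1bd,\quad b\mapsto bz,\quad d\mapsto dz,\\
\rho_4&\colon\ x\mapsto xx_1,\quad y\mapsto yy_1,\quad u\mapsto b,\quad b\mapsto u,
\end{align*}
the generators not listed being fixed. These automorphisms fix $z$ and satisfy the relations of $\W^5$. Put
\[
C_2=\langle x_2,d,z\rangle,\qquad C_3=\langle x_1,y_1,b\rangle,\qquad C_4=\langle x,y,u\rangle,
\]
and let $A_1=A_2=1$, $A_3=C_2$ and $A_4=A_3\times C_3$. We write $\circ$ for a central product in which the copies of $z$ are identified. Then $A_5=A_4\circ C_4$. For $j<i$, the automorphism $\rho_j$ preserves $A_i$ and fixes $C_i$ pointwise. For $j>i$, it fixes $A_i$ pointwise.

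\begin{lemma}\label{lem:inner}
The automorphism $(\rho_3\rho_4)^4$ is conjugation by $x$, and $(\rho_2(\rho_3\rho_4)^2)^2$ is conjugation by $xy$.
\end{lemma}

\begin{proof}
The group $A_5$ is generated by the invariant elementary abelian subgroups $X=\langle x,x_1,x_2,z\rangle$ and $Y=\langle y,y_1,u,b,d,z\rangle$. On each of them we use additive notation and put $\nu=\rho_3\rho_4-1$, with $\rho_4$ applied first. Then $(\rho_3\rho_4)^2=1+\nu^2$ and $(\rho_3\rho_4)^4=1+\nu^4$.

On $X$ we have $\nu x=x_1+x_2$, $\nu x_1=x_2$ and $\nu x_2=0$. So $(\rho_3\rho_4)^2$ sends $x$ to $x+x_2$ and fixes the other generators of $X$. It follows that the first automorphism in the statement is trivial on $X$, while the second sends $x$ to $x+z$ and fixes the other generators.

On $Y$ the two automorphisms agree, because $\rho_2$ is trivial there. We have
\[
\nu y=y_1+b+d,\quad\nu y_1=b+d,\quad\nu b=u+b,\quad\nu u=u+b+z,\quad\nu d=z.
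\]
Hence $\nu^2y=u+d+z$, $\nu^3y=u+b$ and $\nu^4y=z$, while $\nu^4$ kills the other generators of $Y$.
\end{proof}

\begin{lemma}\label{lem:tower}
There are groups $H_1\leq\dots\leq H_5$, where $H_i=\langle r_0,\dots,r_{i-1}\rangle$ is a quotient of $\W^i$, such that the following hold for $2\leq i\leq5$:
\begin{enumerate}
\item $A_i$ is a normal subgroup of $H_i$ on which each $r_j$, $j<i$, acts as $\rho_j$, and $A_i\cap H_{i-1}=A_{i-1}$;
\item $H_i/A_i$ is a string C-group, and killing $r_{i-1}$ retracts it onto $H_{i-1}/A_{i-1}$;
\item $(H_i,A_iH_{i-1},A_i)$ has a separating pair.
\end{enumerate}
Moreover, $H_4$ and $C_4$ generate the central product $H_4\circ C_4$ in $H_5$.
\end{lemma}

\begin{proof}
Start with $H_1=\W^1$, $H_2=\W^2$ and the pair $(r_1r_0r_1,\,r_1)$. Suppose that $H_i$ has been constructed, where $2\leq i\leq4$. Let $P=H_i\times C_i$ if $i\leq3$, and let $P=H_4\circ C_4$ if $i=4$. Then $A=A_{i+1}$ is a normal subgroup of $P$ on which $r_j$ acts as $\rho_j$ for $j<i$. Also $P=AH_i$ and $A\cap H_i=A_i$. Let $U=AH_{i-1}$. By (3), $(P,U,A)$ has a separating pair consisting of elements of $H_i$.

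The automorphism $\rho_i$ commutes with $\rho_0,\dots,\rho_{i-2}$ and fixes $A\cap H_{i-1}=A_{i-1}$ pointwise. So there is an automorphism of $U$ that equals $\rho_i$ on $A$ and is the identity on $H_{i-1}$. Let an involution $s=r_i$ act on $U$ in this way, and form $F=P*_U(U\rtimes\langle r_i\rangle)$.

We choose generators $c_j$ of $C_i$ and words $w_j$ in $r_0,\dots,r_i$ such that $v_j=c_j^{-1}w_j$ centralizes $A$. For $i\leq3$ the group $A$ is abelian, and we take $w_j=1$. For $i=4$, by Lemma~\ref{lem:inner}, we may take the generators $x$, $xy$, $u$ and the words $(r_3r_4)^4$, $(r_2(r_3r_4)^2)^2$, $1$.

Let $H_{i+1}$ be the group given by Lemma~\ref{lem:sc}. It contains $P$, and it is generated by $r_0,\dots,r_i$ because $c_j=w_jq_j$ in it. Properties (1) and (3) follow at once. The natural map $F\to H_i/A_i\times\langle r_i\rangle$ kills $A$ and all the $w_j$ and $q_j$. It therefore factors through $H_{i+1}/A$, and (2) follows from the quotient criterion.
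\end{proof}

\begin{proposition}\label{prop:ten}
For every $n\geq10$ there is a normal sparse group $N\leq\W^n$ such that $N'/N$ is a finite non-abelian group.
\end{proposition}

\begin{proof}
Write $H=H_5$, $G=H_4$, $A=A_4$ and $C=C_4$. Take second copies $H'$, $G'$, $A'$ of the first three groups, in which the generator $r_j$ is renamed $r_{9-j}$. Identifying the two copies of $C$, form
\[
\Gamma=(H\circ G')*_{G\circ C\circ G'}(G\circ H').
\]
This group is generated by $r_0,\dots,r_9$. Any two generators other than the pair $r_4,r_5$ lie in a common factor, and the relations of $\W^{10}$ hold. The finite non-abelian subgroup $K=A\circ C\circ A'$ is normal in both factors, and hence in $\Gamma$.

We check that $K\leq\Gamma_i$. By symmetry we may assume that $i\leq4$, so that $\Gamma_i\geq H'\geq C\circ A'$. If $i=4$, then also $\Gamma_i\geq G\geq A$. If $i\leq3$, conjugating $C$ by $r_4$ shows that $x_1,y_1,b\in\Gamma_i$. It remains to find $x_2$ and $d$. For $i=3$ they lie in $A_3\leq H_3\leq\Gamma_3$. For $i\leq2$ we obtain them by conjugating $x_1$ and $y_1$ by $r_3$.

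Let bars denote images modulo $K$. By Lemma~\ref{lem:tower}(2) we have $\bar H=T\rtimes\bar G$ and $\bar H'=T'\rtimes\bar G'$, where $T$ and $T'$ are the kernels of the retractions. Therefore
\[
\bar\Gamma=(\bar H\times\bar G')*_{\bar G\times\bar G'}(\bar G\times\bar H')=(T*T')\rtimes(\bar G\times\bar G').
\]
For $J\subseteq\{0,\dots,9\}$, let $\bar H_J$ be generated by the $r_j$ with $j\in J$ and $j\leq4$, and let $\bar G_J$ be generated by those with $j\leq3$. Then $\bar H_J=T_J\rtimes\bar G_J$, where $T_J=T\cap\bar H_J$. With the same notation for the second copy,
\[
\bar\Gamma_J=(T_J*T'_J)\rtimes(\bar G_J\times\bar G'_J).
\]
Since $\bar H$ is a string C-group, $T_J\cap T_{J'}=T_{J\cap J'}$ and $\bar G_J\cap\bar G_{J'}=\bar G_{J\cap J'}$, and likewise in $\bar H'$. Uniqueness of normal forms in the free product $T*T'$ now gives $\bar\Gamma_J\cap\bar\Gamma_{J'}=\bar\Gamma_{J\cap J'}$. So $\bar\Gamma$ is a string C-group, and Lemma~\ref{lem:realize} completes the proof.
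\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{thm:normal}
Every normal sparse subgroup $N$ of $\W^n$ is unfolded. The groups $N'/N$ that arise from such subgroups are exactly:
\begin{enumerate}
\item the trivial group, if $n=3$;
\item the groups $1$ and $\ZZ_2$, if $n=4$;
\item the groups $1$, $\ZZ_2$ and $\ZZ_2^2$, if $n=5$;
\item the countable abelian groups, if $6\leq n\leq9$.
\end{enumerate}
If $n\geq10$, they are nilpotent of class at most $\lceil(n-5)/4\rceil$, and they include all countable abelian groups as well as a non-abelian group.
\end{theorem}

\begin{proof}
We use \eqref{eq:AB}, Lemma~\ref{lem:start} and its dual. For $n=3$ we have $K=A_1B_1=1$. For $n=4$ we have $K=A_2$, which has order at most $2$. For $n=5$ the group $K=A_2B_2$ is a product of two commuting subgroups of order at most $2$. The restrictions for $n\geq6$ are in Proposition~\ref{prop:nilpotent}. The examples are given by Lemmas~\ref{lem:realize} and~\ref{lem:small} and Propositions~\ref{prop:abelian} and~\ref{prop:ten}.
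\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Lemma~\ref{lem:realize} yields very short counterexamples to Hartley's conjecture. For $n\geq4$, map $\W^n$ to $S_{n+1}\times\ZZ_2$ by sending $r_j$ to $((j\ \,j{+}1),\,j\bmod2)$. Each $(r_jr_{j+1})^3$ maps to the generator of $\ZZ_2$, and each $\W_i$ contains two consecutive generators. So the kernel is sparse but not semisparse, and its polytope is the $n$-simplex. Likewise, the construction of Lemma~\ref{lem:small} with $a=b$ works for all $n\geq4$ and gives a group of index $2^{n+1}$. An $n$-polytope has at least $2^n$ flags, so this is the least possible index of an unfolded counterexample. The family constructed in \cite{HT} has index $192\cdot4^{n-4}$.

Hubard and Toledo suggest in \cite[Section 6]{HT} that polytopes in whose flag graph every face is non-bipartite should be common in ranks $n\geq6$. Each such rank does contain infinitely many: one may take $\Q|\Q'|\I|\cdots|\I$ for any two non-orientable $3$-polytopes $\Q$ and $\Q'$.

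Theorems~\ref{thm:every}, \ref{thm:unfolded} and~\ref{thm:fibre} leave no rank undecided, but Theorem~\ref{thm:normal} is a full classification only for $n\leq9$. We have not determined which nilpotent groups occur for $n\geq10$, nor whether the bound on the class is attained for $n\geq14$. The group in Proposition~\ref{prop:ten} has infinite index in $\W$, and it would be interesting to find an example of finite index.

\end{document}
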